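\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}_2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
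\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Extensions and the Blackadar--Kirchberg conjecture]{The extension problem for quasidiagonal $C^*$-algebras is equivalent to the Blackadar--Kirchberg conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L80}

\begin{document}

\begin{abstract}
We prove that the Blackadar--Kirchberg conjecture is equivalent to its special case for extensions of quasidiagonal $C^*$-algebras. It is also equivalent to the $K_0$-embedding property of Brown and Dadarlat for nuclear, residually finite dimensional algebras, and to its special case for crossed products of AF-embeddable algebras by $\Z$. The UCT is not assumed. In addition, we show that split, and even asymptotically split, extensions of arbitrary separable quasidiagonal $C^*$-algebras are quasidiagonal. This answers a question recorded by Brown and Dadarlat and confirms another conjecture of Blackadar and Kirchberg.
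\end{abstract}
\maketitle

\section{Introduction}

A quasidiagonal $C^*$-algebra is modelled in norm by matrices, so it has to be stably finite. Rosenberg found a second obstruction: the reduced $C^*$-algebra of a non-amenable discrete group is never quasidiagonal \cite[Cor.~7.1.17]{BO}. Nuclearity rules out examples of this kind, and Blackadar and Kirchberg asked whether anything else can go wrong.

\begin{conjecture}[Question 7.3.1, \cite{BK}]\label{conj:BK}
Every separable, nuclear, stably finite $C^*$-algebra is quasidiagonal.
\end{conjecture}

The answer is positive for algebras that satisfy the UCT and have a faithful trace \cite{TWW}, and for traceless algebras \cite[Cor.~D]{Gabe}. It is also positive for crossed products $N\rtimes\Z$ where $N$ is commutative \cite{Pimsner}, AF \cite{Brown98}, or AH of real rank zero \cite[Thm.~1.1]{RS}. A recent survey is \cite{Sch}.

The case of extensions has received particular attention.

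\begin{conjecture}[\cite{BD}; Conjecture 1.2, \cite{Mou}]\label{conj:ext}
Let
\[
0\longrightarrow I\longrightarrow E\longrightarrow B\longrightarrow 0
\]
be exact, where $I$ and $B$ are separable, nuclear and quasidiagonal. If $E$ is stably finite, then it is quasidiagonal.
\end{conjecture}

Building on work of Spielberg \cite{Sp}, Brown and Dadarlat \cite{BD} showed that, for quotients satisfying the UCT, this is a question about the ideal alone. The ideal should have the \emph{$K_0$-embedding property}: every subgroup of $K_0(I)$ that contains no non-zero positive element is killed by an embedding of $I$ into some quasidiagonal algebra. Moutzouris \cite{Mou} proved that this property is preserved under local approximation by nuclear subalgebras. He established it for all separable ASH algebras and for a class of crossed products by minimal automorphisms.

Conjecture \ref{conj:ext} looks much weaker than Conjecture \ref{conj:BK}. Matrix models for $I$ and $B$ are given, and it only remains to fit them together. Moreover, a simple algebra that is not quasidiagonal cannot be embedded into any such $E$, since it would embed into $I$ or into $B$. Our main result is that the two conjectures are nevertheless equivalent.

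\begin{theorem}\label{thm:main}
The following statements about separable, nuclear $C^*$-algebras are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Conjecture \ref{conj:BK} holds.
\item Conjecture \ref{conj:ext} holds.
\item Conjecture \ref{conj:ext} holds when $B=C(\TT)$ and $I$ is AF-embeddable.
\item Every quasidiagonal algebra has the $K_0$-embedding property.
\item Every unital, residually finite dimensional algebra has the $K_0$-embedding property.
\item If an algebra has the $K_0$-embedding property, then so does its unitization.
\item If $N$ is AF-embeddable and $N\rtimes_\alpha\Z$ is stably finite, then $N\rtimes_\alpha\Z$ is quasidiagonal.
\end{enumerate}
The seven statements obtained by requiring all of these algebras to satisfy the UCT are also equivalent to each other.
\end{theorem}

We do not decide whether these statements are true. The theorem does show how far the positive results can be pushed without settling Conjecture \ref{conj:BK}. For instance, \cite{Mou} covers all separable algebras with a faithful family of representations of bounded finite dimension. By (v), removing the bound for nuclear algebras amounts to proving the whole conjecture, including the case of simple algebras without the UCT.

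The reduction works for one algebra at a time, and it needs only exactness.

\begin{theorem}\label{thm:individual}
Let $A$ be a separable, unital, exact $C^*$-algebra. There are AF-embeddable $C^*$-algebras $I_A$ and $N_A$, an exact sequence
\[
0\longrightarrow I_A\longrightarrow E_A\longrightarrow C(\TT)\longrightarrow 0
\]
and an automorphism $\alpha$ of $N_A$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is nuclear, or satisfies the UCT, then the same holds for $I_A$, $E_A$, $N_A$ and $N_A\rtimes_\alpha\Z$.
\item If one of the three algebras $A$, $E_A$, $N_A\rtimes_\alpha\Z$ is stably finite, then all three are. The same holds for quasidiagonality and for AF-embeddability.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $A=C^*_r(\mathbb F_2)$, we see that nuclearity of the ideal in Conjecture \ref{conj:ext} cannot be replaced by AF-embeddability together with the UCT (Corollary \ref{cor:exact}). Also, the UCT version of Conjecture \ref{conj:ext} has consequences for algebras that are not assumed to satisfy the UCT. It implies that every separable, nuclear, stably projectionless $C^*$-algebra is quasidiagonal (Corollary \ref{cor:projectionless}).
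\end{remark}

Our last theorem is an unconditional positive result. The introduction of \cite{BD} records as unknown whether a \emph{split} extension of quasidiagonal algebras must be quasidiagonal. This is proved in \cite[Prop.~2.5]{BD} when the ideal or the quotient is nuclear. Blackadar and Kirchberg conjectured that asymptotically split extensions of separable, nuclear, quasidiagonal algebras are quasidiagonal \cite[Conj.~7.1.6]{BK}, and \cite[Cor.~3.8]{BD} confirms this when the quotient satisfies the UCT. We settle both problems.

\begin{theorem}\label{thm:split}
Let $0\to I\to E\xrightarrow{\pi} B\to 0$ be exact, where $I$ and $B$ are separable and quasidiagonal. Suppose that there are completely positive contractions $\sigma_n:B\to E$ such that $\pi\circ\sigma_n=\id_B$ and
\[
\|\sigma_n(bc)-\sigma_n(b)\sigma_n(c)\|\longrightarrow 0\qquad (b,c\in B).
\]
Then $E$ is quasidiagonal. In particular, this holds if the sequence splits.
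\end{theorem}

The idea behind Theorems \ref{thm:main} and \ref{thm:individual} is the following. Embed $A$ into $\OO$ by Kirchberg's theorem, write $\OO$ as a quotient of a unital quasidiagonal algebra, and let $D$ be the preimage of $A$. Then $D$ is quasidiagonal, whatever $A$ is. To turn a matrix model of $D$ into one of $A$ we have to solve a lifting problem. We solve it for the larger algebra $\OO$, where the only obstruction is one class in $K_0(D)$. This is why no $KK$-theoretic information about $A$ is needed.

Several ingredients come from earlier work. The obstruction class is the index used by Pimsner and Popa \cite{PP} and by Paschke and Salinas \cite{PS} to compute the Ext groups of Cuntz algebras. Enlarging an ideal in order to kill an index goes back to Spielberg \cite{Sp}, and we use hereditary subalgebras and cancellation as in \cite[Sections 3 and 4]{BD}. We rely on the homotopy invariance theorems of Voiculescu \cite{Voi} and Ozawa \cite{Oza}. The passage to residually finite dimensional algebras is the one used in Dadarlat's reduction of the UCT problem \cite{Dad}. The proof of Theorem \ref{thm:split} is a variation on the gluing argument in \cite{Voi}.

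Section 2 collects the definitions and the known results that we use. In Section 3 we prove Theorem \ref{thm:split} and use it to extend the criterion of Brown and Dadarlat to non-nuclear quotients. The later sections do not depend on it. Section 4 contains the lifting argument. In Section 5 we construct $E_A$ and $N_A$ and prove Theorem \ref{thm:individual}. In Section 6 we treat residually finite dimensional algebras and finish the proof of Theorem \ref{thm:main}.

An embedding is an injective $*$-homomorphism, which need not be unital. We write $\otimes$ for the minimal tensor product, $\U$ for the universal UHF algebra, $\K$ for the compact operators, $\BB(H)$ for the bounded operators on $H$, and $\M(J)$ for the multiplier algebra of $J$. The unitization $\widetilde A$ is obtained by adding a new unit, and ccp stands for contractive and completely positive.

\section{Preliminaries}

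\begin{definition}[Def.~7.1.1, \cite{BO}]
A separable $C^*$-algebra $A$ is \textbf{quasidiagonal} if there are ccp maps $\phi_n:A\to M_{k(n)}$ such that $\|\phi_n(ab)-\phi_n(a)\phi_n(b)\|\to0$ and $\|\phi_n(a)\|\to\|a\|$ for all $a,b\in A$. An arbitrary $C^*$-algebra is quasidiagonal if its separable subalgebras are.
\end{definition}

If $A$ is unital, the maps $\phi_n$ can be chosen unital. We call $A$ \emph{stably finite} if every isometry in every $M_n(\widetilde A)$ is unitary. This passes to subalgebras. In a stably finite algebra, a non-zero projection in $M_n(A)$ has non-zero class in $K_0(A)$. The set of classes of projections is denoted by $K_0(A)^+$.

\begin{definition}[Def.~4.4, \cite{BD}]
A subgroup $G\leq K_0(A)$ is \textbf{singular} if $G\cap K_0(A)^+=\{0\}$. A separable, quasidiagonal $C^*$-algebra $A$ has the \textbf{$K_0$-embedding property} if for each singular $G$ there is an embedding $\rho$ of $A$ into a quasidiagonal algebra with $\rho_*(G)=0$.
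\end{definition}

The term ``singular'' is taken from \cite{Mou}. We will use the following four theorems.

\begin{theorem}[Prop.~4.6, \cite{BD}]\label{thm:BD}
A separable, quasidiagonal $C^*$-algebra $A$ has the $K_0$-embedding property if and only if the following holds. Whenever $0\to A\otimes\K\to E\to B\to0$ is exact, $E$ is stably finite, and $B$ is separable, nuclear, quasidiagonal and satisfies the UCT, the algebra $E$ is quasidiagonal.
\end{theorem}

\begin{theorem}[Voiculescu; see Thm.~7.2.5, \cite{BO}]\label{thm:rep}
Let $A\subset\BB(H)$ be separable and quasidiagonal, where $H$ is separable and $A\cap\K(H)=\{0\}$. Then there are finite rank projections $R_n$, increasing strongly to $1$, such that $\|[R_n,a]\|\to0$ for all $a\in A$.
\end{theorem}

\begin{theorem}[\cite{Voi}, \cite{Oza}]\label{thm:homotopy}
Let $A$ and $B$ be homotopy equivalent separable, exact $C^*$-algebras. If $A$ is quasidiagonal, then so is $B$. If $A$ is AF-embeddable, then so is $B$.
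\end{theorem}

The Cuntz algebra $\OO$ is the universal $C^*$-algebra generated by isometries $s_1,s_2$ with $s_1s_1^*+s_2s_2^*=1$. It is nuclear and $KK$-equivalent to $0$, and $M_n(\OO)\cong\OO$ for all $n$.

\begin{theorem}[\cite{Cuntz}; Thm.~2.8, \cite{KP}]\label{thm:O2}
The unitary group of $\OO$ is connected, and any two projections in $\OO\setminus\{0,1\}$ are unitarily equivalent. Every separable, unital, exact $C^*$-algebra embeds unitally into $\OO$.
\end{theorem}

We also recall two standard facts. If $B$ has real rank zero, then each hereditary subalgebra of $B$ has an approximate unit of projections \cite{BP}. If $B$ has stable rank one, then it has \emph{cancellation}: projections over $B$ with the same class in $K_0(B)$ are Murray--von Neumann equivalent \cite[6.5.1]{Bla}. AF algebras have both properties. The next lemma, which comes from the proofs of \cite[Props.~3.3 and 4.6]{BD}, provides such targets for all quasidiagonal embeddings.

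\begin{lemma}\label{lem:target}
Let $A$ be separable and $G\leq K_0(A)$. Suppose that some embedding of $A$ into a quasidiagonal algebra kills $G$. Then there is an embedding $\phi:A\to B$ with $\phi_*(G)=0$, where $B$ is quasidiagonal, has real rank zero and stable rank one, and $K_1(B)=0$.
\end{lemma}

\begin{proof}
Let $A\to C$ be the given embedding. As $G$ is countable, we may replace $C$ by a separable subalgebra in which $G$ still vanishes. Represent $C$ on $H$ as in Theorem \ref{thm:rep}. After passing to a subsequence, $\sum_n\|[R_n,c]\|<\infty$ for all $c$ in a dense subset of $C$. With $R_0=0$ and $H_n=(R_n-R_{n-1})H$, it follows that
\[
C\subset B:=\prod_n\BB(H_n)+\K(H).
\]
The projections $R_n$ asymptotically commute with each element of $B$, so $B$ is quasidiagonal. Moreover, $B$ is the closure of the increasing union of the finite von Neumann algebras $\BB(R_nH)\oplus\prod_{k>n}\BB(H_k)$. These have real rank zero, stable rank one and trivial $K_1$, and all three properties pass to inductive limits.
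\end{proof}

\section{Asymptotically split extensions are quasidiagonal}

We prove Theorem \ref{thm:split} in two steps. First we insert a finite dimensional model of the ideal into an approximate representation of the quotient, changing the latter only by finite rank operators. Then we use quasidiagonality of the quotient to cut the result down to finite dimensions.

\begin{proof}[Proof of Theorem \ref{thm:split}]
Fix a finite self-adjoint subset $F$ of the unit ball of $E$ and $0<\varepsilon<1$. Choose $n$ so that the ccp map $\theta=\sigma_n\circ\pi:E\to E$ satisfies
\begin{equation}\label{eq:theta}
\|\theta(xy)-\theta(x)\theta(y)\|\leq\varepsilon^2\qquad(x,y\in F).
\end{equation}
Note that $\theta(I)=0$, and that $d(x):=x-\theta(x)$ lies in $I$ for all $x\in E$. Assume that $E\subset\BB(H)$, where $H$ is separable and $E\cap\K(H)=\{0\}$.

\medskip
\noindent\textbf{Claim 1.} There is a ccp map $\Psi:E\to\BB(H)$ such that $\Psi(x)-\theta(x)$ has finite rank for all $x\in E$, and
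\[
\|\Psi(xy)-\Psi(x)\Psi(y)\|<\varepsilon\quad(x,y\in F),\qquad
\|\Psi(z)\|>\|z\|-\varepsilon\quad(z\in F\cap I).
\]

Let $(u_j)$ be an approximate unit of $I$ that is quasicentral in $E$. Let $(R_j)$ be given by Theorem \ref{thm:rep} for $I$. The elements $u_j$ and $u_jx$ belong to $I$, and $E$ is separable. So, after passing to a subsequence of $(R_j)$, we have
\[
\|[R_j,u_j]\|\to0,\qquad \|[R_j,u_jx]\|\to0\quad(x\in E).
\]
Set $h_j=R_ju_jR_j$ and define ccp maps
\[
\Psi_j(x)=h_j^{1/2}xh_j^{1/2}+(1-h_j)^{1/2}\theta(x)(1-h_j)^{1/2}.
\]
Since $h_j$ has finite rank, so does $\Psi_j(x)-\theta(x)$.

Let $R$, $u$, $h$ and $\Psi_\infty(x)$ be the classes of these sequences in $\ell^\infty(\BB(H))/c_0(\BB(H))$, and regard $E$ as an algebra of constant sequences. Then $h=Ru=uR$. For $x\in E$ we have $hx=R(ux)=(ux)R=xh$. For $z\in I$ we have $hz=Rz=RzR$, and hence $h^2z=hz$. Therefore $\Psi_\infty(x)=\theta(x)+h\,d(x)$, and
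\begin{align*}
\Psi_\infty(x)\Psi_\infty(y)
&=\theta(x)\theta(y)+h\big(\theta(x)d(y)+d(x)\theta(y)+d(x)d(y)\big)\\
&=\theta(x)\theta(y)+h\big(xy-\theta(x)\theta(y)\big).
\end{align*}
It follows that
\[
\Psi_\infty(xy)-\Psi_\infty(x)\Psi_\infty(y)=(1-h)\big(\theta(xy)-\theta(x)\theta(y)\big),
\]
which has norm at most $\varepsilon^2<\varepsilon$ for $x,y\in F$. For $z\in I$ we have $\Psi_\infty(z)=RzR$, so $\|\Psi_j(z)\|\to\|z\|$. Thus $\Psi=\Psi_j$ works for large $j$.

\medskip
\noindent\textbf{Claim 2.} There is a ccp map $\phi$ from $E$ to a matrix algebra such that
\[
\|\phi(xy)-\phi(x)\phi(y)\|<4\varepsilon\quad(x,y\in F),\qquad
\|\phi(z)\|>\|z\|-\varepsilon\quad(z\in F\cap I).
\]

By Stinespring's theorem, $\sigma_n:B\to\BB(H)$ is the compression of a representation $\rho$ of $B$ on a separable space $H\oplus H'$. By adding summands to $H'$, we may assume that $\rho$ is faithful and has infinite multiplicity. Write
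\[
\rho(\pi(x))=\begin{pmatrix}\theta(x)&c(x^*)^*\\ c(x)&\theta'(x)\end{pmatrix}.
\]
Then $c(x)^*c(x)=\theta(x^*x)-\theta(x^*)\theta(x)$, so \eqref{eq:theta} gives $\|c(x)\|\leq\varepsilon$ for $x\in F$. Also $\theta'(xy)-\theta'(x)\theta'(y)=c(x)c(y^*)^*$. Hence the ccp map $\Phi=\Psi\oplus\theta'$ is multiplicative on $F$ up to $\varepsilon$. Moreover, for $x\in F$, the operator $\Phi(x)$ is within $\varepsilon$ of a finite rank perturbation of $\rho(\pi(x))$.

Let $(Q_m)$ be given by Theorem \ref{thm:rep} for $\rho(B)$. These projections also asymptotically commute with every compact operator. So $\limsup_m\|[Q_m,\Phi(x)]\|\leq2\varepsilon$ for $x\in F$. In addition, $\|Q_m\Phi(z)Q_m\|\to\|\Phi(z)\|\geq\|\Psi(z)\|$. Thus $\phi=Q_m\Phi(\cdot)Q_m$ works for large $m$.

\medskip
Letting $F$ grow and $\varepsilon\to0$, we obtain asymptotically multiplicative ccp maps $\phi_k$ from $E$ to matrix algebras that are asymptotically isometric on $I$. Let $(\psi_k)$ witness the quasidiagonality of $B$. The maps $\phi_k\oplus(\psi_k\circ\pi)$ induce a $*$-homomorphism from $E$ to an algebra $\prod M_{l(k)}/\bigoplus M_{l(k)}$. Its kernel is contained in $I$ and meets $I$ trivially, so it is isometric. The same applies to every subsequence. Hence these maps are asymptotically isometric, and $E$ is quasidiagonal.
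\end{proof}

Recall that an extension is \emph{semisplit} if the quotient map has a ccp section. This is automatic for nuclear quotients. We can now extend the criterion of Brown and Dadarlat to all semisplit extensions.

\begin{corollary}\label{cor:semisplit}
Let $0\to I\to E\xrightarrow{\pi}B\to0$ be a semisplit extension of separable $C^*$-algebras, with class $\eta\in KK^1(B,I)$ and index map $\partial:K_1(B)\to K_0(I)$. Assume that $B$ is quasidiagonal. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $E$ is quasidiagonal.
\item There is an embedding $\rho$ of $I$ into a separable, quasidiagonal algebra with $\rho_*(\eta)=0$.
\end{enumerate}
If $B$ satisfies the UCT, then they are also equivalent to the next condition.
\begin{enumerate}[label=(\roman*),start=3]
\item There is an embedding $\rho$ of $I$ into a quasidiagonal algebra with $\rho_*\circ\partial=0$.
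\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, then the inclusion $I\to E$ satisfies (ii) and (iii).

Let $\rho:I\to C$ be as in (ii). The action of $I$ on the Hilbert $C$-module $\overline{\rho(I)C}$ is non-degenerate, so it extends to $E$. Add the zero representation on $\ell^2\otimes C$ and apply Kasparov's stabilization theorem. We get a $*$-homomorphism $\lambda:E\to\M(C\otimes\K)$ whose restriction to $I$ is an embedding into $C\otimes\K$ with the same $KK$-class as $\rho$. It induces a Busby invariant $\gamma:B\to\M(C\otimes\K)/(C\otimes\K)$, and $(\lambda,\pi)$ embeds $E$ into the corresponding extension algebra $E(\gamma)$.

This extension is semisplit and its class is $\rho_*(\eta)=0$. By the identification of $KK^1$ with the group of invertible extensions \cite[17.6.5]{Bla}, there is a split extension $\tau$ such that $\gamma\oplus\tau$ splits. Now $E(\gamma)$ embeds into $E(\gamma\oplus\tau)$ by \cite[Lemma 2.2]{BD}, and the latter algebra is quasidiagonal by Theorem \ref{thm:split}. So (i) holds.

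Finally, assume (iii). By Lemma \ref{lem:target}, we may assume that the target of $\rho$ has trivial $K_1$. A standard exhaustion argument gives a separable subalgebra $C_0\supset\rho(I)$ with $K_1(C_0)=0$ in which the image of $\partial$ still vanishes. Set $C=C_0\otimes\U$. Then $K_1(C)=0$ and $K_0(C)$ is divisible, so the UCT gives $KK^1(B,C)\cong\operatorname{Hom}(K_1(B),K_0(C))$. Hence the embedding $I\to C$ kills $\eta$.
\end{proof}

If $E$ is stably finite, then the image of $\partial$ is singular. So the main theorem of \cite{Mou} remains true for non-nuclear quotients, provided that the extension is semisplit.

\section{Constructing embeddings by killing one class in \texorpdfstring{$K_0$}{K0}}

The relations of $\OO$ say that the row $S=(s_1,s_2)$ is unitary, that is, $S^*S=1_2$ and $SS^*=1$. So lifting $\OO$ means lifting a unitary row, and the obstruction to this is an index.

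Let $M$ be a unital $C^*$-algebra and $J$ a proper closed ideal. We identify $\widetilde J$ with $J+\C1$. Let $T\in M_{1,2}(M)$ be a contraction that is unitary modulo $J$. The $3\times2$ matrix
\[
Y(T)=\begin{pmatrix}T\\ (1_2-T^*T)^{1/2}\end{pmatrix}
\]
satisfies $Y(T)^*Y(T)=1_2$. Thus $Q(T)=Y(T)Y(T)^*$ is a projection, and it is congruent to $\diag(1,0,0)$ modulo $M_3(J)$. Define
\[
\ind(T)=[Q(T)]-[\diag(1,0,0)]\in K_0(J).
\]
This is natural for unital $*$-homomorphisms that map the first ideal into the second.

\begin{lemma}\label{lem:index}
The class $\ind(T)$ depends only on the image of $T$ in $M_{1,2}(M/J)$. If $T$ is a partial isometry, then $\ind(T)=[1_2-T^*T]-[1-TT^*]$.
\end{lemma}

\begin{proof}
If two contractions $T_0,T_1$ have the same image, then $t\mapsto Q((1-t)T_0+tT_1)$ is a continuous path of projections in $M_3(\widetilde J)$. If $T$ is a partial isometry, then $Q(T)=TT^*\oplus(1_2-T^*T)$.
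\end{proof}

\begin{definition}\label{def:index}
Let
\begin{equation}\label{eq:cuntz}
0\longrightarrow P\longrightarrow C\xrightarrow{\ \kappa\ }\OO\longrightarrow0
\end{equation}
be exact, where $C$ is separable and unital and $P$ is non-zero and non-unital. The \textbf{index} of \eqref{eq:cuntz} is $e=\ind(V)\in K_0(P)$, where $V\in M_{1,2}(C)$ is any contractive lift of $(s_1,s_2)$.
\end{definition}

We also write $e$ for the image of this class in the $K_0$-group of an algebra containing $P$. The next proposition is the heart of the paper. Its hypothesis concerns only the preimage of $A$, and we do not assume that $\phi$ extends to $C$.

\begin{proposition}\label{prop:key}
Let $e$ be the index of an extension \eqref{eq:cuntz}. Let $A\subset\OO$ be a $C^*$-subalgebra and set $D=\kappa^{-1}(A)$. Let $B$ have real rank zero and stable rank one. If there is an embedding $\phi:D\to B$ with $\phi_*(e)=0$, then $A$ embeds into $B$.
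\end{proposition}

\begin{proof}
Let $J=\overline{\phi(P)B\phi(P)}$ be the hereditary subalgebra generated by $\phi(P)$. If $(u_n)$ is an approximate unit of $P$, then $(\phi(u_n))$ is an approximate unit of $J$. If $f\in D$ and $\phi(f)\in J$, then $\phi(fu_n)\to\phi(f)$, so $f\in P$ because $\phi$ is isometric. Thus
\begin{equation}\label{eq:preimage}
\phi^{-1}(J)=P.
\end{equation}
A unit of $J$ would be the limit of $\phi(u_n)$, and would therefore give a unit of $P$. So $J$ is a proper ideal of $\M(J)$.

The map $\phi:P\to J$ is non-degenerate, so it extends to the multiplier algebras. As $P$ is an ideal of $C$, we obtain a unital $*$-homomorphism
\[
m:C\to\M(J),\qquad m(c)\phi(x)y=\phi(cx)y\quad(c\in C,\ x\in P,\ y\in J).
\]
It agrees with $\phi$ on $P$. The defining formula and its adjoint also give
\begin{equation}\label{eq:compatible}
m(f)y=\phi(f)y,\qquad y\,m(f)=y\,\phi(f)\qquad(f\in D,\ y\in J).
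\end{equation}
Let $V$ be as in Definition \ref{def:index} and set $T=m(V)\in M_{1,2}(\M(J))$. This row is unitary modulo $J$. By naturality, the image of $\ind(T)$ in $K_0(B)$ is $\phi_*(e)=0$.

\medskip
\noindent\textbf{Claim.} There is a unitary row $U\in M_{1,2}(\M(J))$ with $U-T\in M_{1,2}(J)$.

\medskip
The algebra $J$ has an approximate unit of projections. So there is a projection $g\in M_2(J)$ such that $r=1_2-g$ satisfies $\|r(1_2-T^*T)r\|<1$. Then $z=rT^*Tr$ is invertible in the corner $rM_2(\M(J))r$. Set $W=Tz^{-1/2}$, with the inverse taken in this corner. Then $W^*W=r$. Moreover, $W$ is congruent to $T$ modulo $J$, because $r$ and $z$ are congruent to $1_2$. In particular, $g'=1-WW^*$ is a projection in $J$.

By Lemma \ref{lem:index}, $\ind(T)=[g]-[g']$. Hence $[g]=[g']$ in $K_0(B)$. By cancellation, there is $W'\in M_{1,2}(B)$ with $W'^*W'=g$ and $W'W'^*=g'$. As $W'=g'W'g$ and $J$ is hereditary, the entries of $W'$ lie in $J$. The partial isometries $W$ and $W'$ have complementary initial projections and complementary final projections. So $U=W+W'$ is unitary, which proves the Claim.

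\medskip
By the universal property of $\OO$, there is a unital $*$-homomorphism $\sigma:\OO\to\M(J)$ that sends $(s_1,s_2)$ to $U$. The maps $\OO\to\M(J)/J$ induced by $\sigma$ and by $m$ agree on the generators. Hence
\[
\delta(c):=\sigma(\kappa(c))-m(c)\in J\qquad(c\in C).
\]
Since $J\subset B$, we can define a linear, $*$-preserving map
\[
\psi:D\to B,\qquad\psi(f)=\phi(f)+\delta(f).
\]
The map $m+\delta=\sigma\circ\kappa$ is multiplicative. So, for $f,f'\in D$, \eqref{eq:compatible} gives
\begin{align*}
\psi(f)\psi(f')&=\phi(ff')+m(f)\delta(f')+\delta(f)m(f')+\delta(f)\delta(f')\\
&=\phi(ff')+\delta(ff')=\psi(ff').
\end{align*}
If $f\in P$, then $\delta(f)=-\phi(f)$, so $\psi(f)=0$. Conversely, if $\psi(f)=0$, then $\phi(f)\in J$, so $f\in P$ by \eqref{eq:preimage}. Thus $\psi$ is a $*$-homomorphism with kernel $P$, and it induces an embedding of $D/P\cong A$ into $B$.
\end{proof}

\section{Extensions and crossed products attached to an exact algebra}

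To apply Proposition \ref{prop:key}, we need $D$ to be quasidiagonal, and we need $e$ to vanish in a stably finite algebra containing $D$. Both can be arranged with algebras of paths in $\OO$. For $C^*$-subalgebras $X,Y\subset\OO$, set
\[
X\star Y=\{f\in C([0,1],\OO): f(0)\in X,\ f(1)\in Y\}.
\]
This algebra is separable and exact.

\begin{lemma}\label{lem:paths}
Let $X,Y\subset\OO$ be $C^*$-subalgebras.
\begin{enumerate}[label=(\roman*)]
\item The map $(\ev_0,\ev_1):X\star Y\to X\oplus Y$ is a $KK$-equivalence. If $X$ and $Y$ are nuclear, then so is $X\star Y$.
\item If at least one of $X,Y$ is stably finite, then so is $X\star Y$. The same holds for quasidiagonality and for AF-embeddability.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The map has the ccp section that sends $(x,y)$ to the path $t\mapsto(1-t)x+ty$. Its kernel is $C_0((0,1),\OO)$, which is nuclear and $KK$-equivalent to $0$.

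(ii) By symmetry, we may assume that $X$ has the property in question. If $v$ is an isometry in a matrix algebra over the unitization of $X\star Y$, then $t\mapsto1-v(t)v(t)^*$ is a continuous path of projections. If $X$ is stably finite, this path vanishes at $t=0$, and hence everywhere.

For the other two properties, note that $X\star Y\subset X\star\OO$. The endomorphisms $f\mapsto f(\lambda\,\cdot\,)$, $0\leq\lambda\leq1$, deform $X\star\OO$ onto the constant $X$-valued paths. So $X\star\OO$ is homotopy equivalent to $X$, and Theorem \ref{thm:homotopy} applies.
\end{proof}

We use (i) to identify $K_0(X\star Y)$ with $K_0(X)\oplus K_0(Y)$.

For the rest of the paper, $A$ is a non-zero, separable, unital, exact $C^*$-algebra, embedded unitally into $\OO$. Consider the extension
\begin{equation}\label{eq:cone}
0\longrightarrow\C1\star0\longrightarrow\C1\star\OO\xrightarrow{\ \ev_1\ }\OO\longrightarrow0.
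\end{equation}
Its ideal contains no non-zero projection, so it is non-unital. The preimage of $A$ is
\[
D_A=\C1\star A.
\]
This algebra is AF-embeddable by Lemma \ref{lem:paths}. Let $e$ be the index of \eqref{eq:cone}. It can be computed from the lift $V(t)=(ts_1,ts_2)$. Since $Q(V)$ takes the value $\diag(0,1,1)$ at $t=0$ and the value $\diag(1,0,0)$ at $t=1$, we have
\begin{equation}\label{eq:e}
e=([1],0)\in K_0(\C)\oplus K_0(A)=K_0(D_A).
\end{equation}

Next we move $D_A$ into a corner. Set
\[
p=s_2s_2^*=1-s_1s_1^*,\qquad A'=s_2As_2^*\cong A.
\]
If a $C^*$-subalgebra $X\subset\OO$ contains $p$, then $f\mapsto s_2fs_2^*$ defines an embedding
\begin{equation}\label{eq:j}
j:D_A\to X\star A',\qquad j_*(e)=([p],0).
\end{equation}
We will use two choices of $X$.

\medskip
\noindent\textbf{The extension.} Let $\T=C^*(s_1)$ be the Toeplitz algebra. The ideal of $\T$ generated by $p$ is a copy of $\K$, and $\T/\K\cong C(\TT)$. Set
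\[
I_A=\K\star A',\qquad E_A=\T\star A'.
\]
Then $I_A$ is an ideal of $E_A$ with quotient $C(\TT)$.

\medskip
\noindent\textbf{The crossed product.} Let $q=p+s_1ps_1^*=1-s_1^2(s_1^*)^2$. The projections $q$ and $q-p$ are both different from $0$ and $1$. By Theorem \ref{thm:O2}, there is a unitary $u\in\OO$ with $uqu^*=q-p$, and a unitary $w\in C([0,1],\OO)$ with $w(0)=u$ and $w(1)=1$. The projections $q_n=u^nqu^{-n}$, $n\in\Z$, form a decreasing chain. So they generate a commutative AF algebra $X_0$, which satisfies $uX_0u^*=X_0$ and contains $p=q_0-q_1$. Set
\[
N_A=X_0\star A',\qquad\alpha=\Ad w\in\operatorname{Aut}(N_A).
\]

\begin{lemma}\label{lem:sandwich}
Let $Z$ be either $E_A$ or $N_A\rtimes_\alpha\Z$.
\begin{enumerate}[label=(\roman*)]
\item The embedding $D_A\to Z$ given by \eqref{eq:j} sends $e$ to $0$.
\item $Z$ embeds into $(\OO\star A')\otimes C(\TT)$.
\end{enumerate}
\end{lemma}

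\begin{proof}
For $E_A$, (i) holds because $[p]=0$ in $K_0(\T)$, and (ii) holds because $E_A\subset\OO\star A'$.

In $K_0(N_A)$ we have $\alpha_*([q_0],0)=([q_1],0)$. Hence $j_*(e)=(\id-\alpha_*)([q_0],0)$. This class vanishes in the crossed product, where $\alpha$ is implemented by a unitary multiplier.

Since $\Z$ is amenable, $N_A\rtimes_\alpha\Z$ embeds into $C([0,1],\OO)\rtimes_{\Ad w}\Z$. The action on the larger algebra is inner, so this crossed product is isomorphic to $C([0,1],\OO)\otimes C(\TT)$. The isomorphism sends $fv^n$ to $fw^n\otimes z^n$, where $v$ is the canonical unitary and $z$ is the coordinate function on $\TT$. For $f\in N_A$ we have $(fw^n)(1)=f(1)\in A'$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:individual}]
Since $\K$ and $X_0$ are AF, Lemma \ref{lem:paths}(ii) shows that $I_A$ and $N_A$ are AF-embeddable. Part (a) follows from Lemma \ref{lem:paths}(i), as crossed products by $\Z$ preserve nuclearity and the UCT.

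For (b), let $Z$ be either $E_A$ or $N_A\rtimes_\alpha\Z$. Each of the three properties passes to subalgebras and to tensor products with $C(\TT)$. So if $A$ has one of them, then $Z$ has it too, by Lemmas \ref{lem:paths}(ii) and \ref{lem:sandwich}(ii).

Suppose that $Z$ is quasidiagonal. By Lemmas \ref{lem:sandwich}(i) and \ref{lem:target}, there is an embedding of $D_A$ that kills $e$ and whose target $B$ is quasidiagonal, of real rank zero and of stable rank one. By Proposition \ref{prop:key}, $A$ embeds into $B$, so $A$ is quasidiagonal. In the same way, if $Z$ embeds into an AF algebra $B$, then $A$ embeds into $B$.

Finally, suppose that $A$ is not stably finite. The defect of a non-unitary isometry is a non-zero projection $r\in M_n(A')$ with $[r]=0$ in $K_0(A')$. In $M_n(\OO)\cong\OO$, the projections $p\oplus0_{n-1}$ and $r$ are both different from $0$ and $1$. By Theorem \ref{thm:O2}, they are joined by a path of projections. This path is a non-zero projection in $M_n(X\star A')$, for $X=\T$ as well as for $X=X_0$. Its class is $([p],0)=j_*(e)$, which vanishes in $K_0(Z)$. So $Z$ is not stably finite.
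\end{proof}

\section{Residually finite dimensional algebras and the \texorpdfstring{$K_0$}{K0}-embedding property}

Proposition \ref{prop:key} allows any extension of the form \eqref{eq:cuntz}. We use this freedom to replace $D_A$ by a residually finite dimensional algebra.

The algebra $\C1\star\OO$ is unital and quasidiagonal, so it embeds unitally into some $\prod M_{k(n)}/\bigoplus M_{k(n)}$. Let $\widehat C\subset\prod M_{k(n)}$ be its preimage, and let $\widehat\kappa$ be the composition
\[
\widehat C\longrightarrow\C1\star\OO\xrightarrow{\ \ev_1\ }\OO.
\]
The kernel of $\widehat\kappa$ maps onto $\C1\star0$, so it is non-unital. Let $\widehat e$ be the index of this extension and set $\widehat D_A=\widehat\kappa^{-1}(A)$. Then $\widehat D_A$ is separable, unital and residually finite dimensional, and there is an exact sequence
\begin{equation}\label{eq:rfd}
0\longrightarrow\bigoplus_n M_{k(n)}\longrightarrow\widehat D_A\longrightarrow D_A\longrightarrow0.
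\end{equation}
By naturality of the index, the quotient map sends $\widehat e$ to $e$. If $A$ is nuclear, then so are $D_A$ and $\widehat D_A$. If $A$ also satisfies the UCT, then so do these two algebras. Both assertions follow from Lemma \ref{lem:paths}(i) and \eqref{eq:rfd}.

\begin{proposition}\label{prop:K0}
Assume that $A$ is stably finite. Then $\Z e\leq K_0(D_A)$ and $\Z\widehat e\leq K_0(\widehat D_A)$ are singular. If either $D_A$ or $\widehat D_A$ has the $K_0$-embedding property, then $A$ is quasidiagonal.
\end{proposition}

\begin{proof}
Suppose that $ne=[r]$, where $n\in\Z$ and $r$ is a projection over $D_A$. By Lemma \ref{lem:sandwich}(i), $[j(r)]=0$ in $K_0(E_A)$. The algebra $E_A$ is stably finite, so $r=0$. By \eqref{eq:e}, $e$ has infinite order, and hence $n=0$. If $n\widehat e\in K_0(\widehat D_A)^+$, then $ne\in K_0(D_A)^+$, so again $n=0$. Thus both subgroups are singular.

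If one of the two algebras has the $K_0$-embedding property, then its index class is killed by an embedding into a quasidiagonal algebra $B$. By Lemma \ref{lem:target}, we may assume that $B$ has real rank zero and stable rank one. Then $A$ embeds into $B$ by Proposition \ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Extensions and crossed products by $\Z$ preserve separability and nuclearity, so (i) implies (ii) and (vii). Clearly (ii) implies (iii), and (ii) implies (iv) by Theorem \ref{thm:BD}. Residually finite dimensional algebras and unitizations of quasidiagonal algebras are quasidiagonal, so (iv) implies (v) and (vi).

It remains to show that each of (iii), (v), (vi) and (vii) implies (i). Let $A$ be separable, nuclear and stably finite. After replacing $A$ by $\widetilde A$, we may assume that it is unital.

By Theorem \ref{thm:individual}, the algebras $I_A$ and $N_A$ are nuclear and AF-embeddable, while $E_A$ and $N_A\rtimes_\alpha\Z$ are stably finite. Under (iii), $E_A$ is quasidiagonal. Under (vii), $N_A\rtimes_\alpha\Z$ is quasidiagonal. In both cases $A$ is quasidiagonal, by the same theorem.

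Under (v), $\widehat D_A$ has the $K_0$-embedding property, and Proposition \ref{prop:K0} applies.

Assume (vi). The nuclear algebra $0\star A$ is contained in the cone $0\star\OO$, which is quasidiagonal and has trivial $K_0$. So $0\star A$ has the $K_0$-embedding property. Its unitization is $D_A$, and Proposition \ref{prop:K0} applies again.

For nuclear algebras, the UCT is preserved by extensions, unitizations and crossed products by $\Z$. It also passes from $A$ to $I_A$, $N_A$, $0\star A$, $D_A$ and $\widehat D_A$. So the same argument proves the last assertion of the theorem.
\end{proof}

We finish with the two consequences mentioned in the introduction.

\begin{corollary}\label{cor:exact}
There are AF-embeddable $C^*$-algebras $I$, $N$ and $D$, all satisfying the UCT, such that:
\begin{enumerate}[label=(\roman*)]
\item for some extension $0\to I\to E\to C(\TT)\to0$, the algebra $E$ is stably finite but not quasidiagonal;
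\item some crossed product $N\rtimes\Z$ is stably finite but not quasidiagonal;
\item $D$ does not have the $K_0$-embedding property.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebra $A=C^*_r(\mathbb F_2)$ is exact and stably finite, satisfies the UCT \cite{Tu}, and is not quasidiagonal. Take $I=I_A$, $N=N_A$ and $D=D_A$, and apply Theorem \ref{thm:individual}, Lemma \ref{lem:paths} and Proposition \ref{prop:K0}.
\end{proof}

\begin{corollary}\label{cor:projectionless}
Suppose that Conjecture \ref{conj:ext} holds whenever $I$ and $B$ satisfy the UCT. Then every separable, nuclear, stably projectionless $C^*$-algebra $L$ is quasidiagonal, whether or not it satisfies the UCT.
\end{corollary}

\begin{proof}
Let $0\to\K\to\T_0\to C_0(\R)\to0$ be the reduced Toeplitz extension, and recall that $\T_0$ is $KK$-equivalent to $0$. Then $L\otimes\T_0$ is also $KK$-equivalent to $0$, so it satisfies the UCT. It is an extension of two stably projectionless algebras. Hence it is stably projectionless, and in particular stably finite. By the last assertion of Theorem \ref{thm:main}, $L\otimes\T_0$ is quasidiagonal, and it contains a copy of $L$.
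\end{proof}

\end{document}
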